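\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\W}{{\cal W}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\par\noindent{\it Proof:} }{\ \rule{1ex}{1ex}\par\medskip}

\begin{document}
\title{A short proof of the $L_p$ estimates for the Stokes system with mixed
boundary conditions in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Key words}: Stokes system, polyhedral domains, weighted Sobolev spaces}

\begin{abstract}
Maz'ya and Rossmann proved solvability and regularity in weighted $L_p$ Sobolev spaces for
the Stokes system in a polyhedral cone, with any of four boundary conditions on each face.
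Their theorem is proved here without the weighted theory of the problem in a dihedron and
without previously known estimates of Green's matrix. One energy inequality controls both
the edges and the vertex, and one Schur test gives the estimates of all orders.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The velocity $u$ and the pressure $p$ of a slow steady viscous flow obey the Stokes system
\begin{equation}\label{stokes}
-\Delta u+\nabla p=f,\qquad -\nabla\cdot u=g .
\end{equation}
The faces of a polyhedral container may be walls, inlets, slip surfaces or open ends.
Accordingly, each face carries one of the conditions
\begin{itemize}
\item[(i)] $u=h$,
\item[(ii)] $u_\tau=h$, \ $-p+2\varepsilon_{n,n}(u)=\phi$,
\item[(iii)] $u_n=h$, \ $\varepsilon_{n,\tau}(u)=\phi$,
\item[(iv)] $-pn+2\varepsilon(u)n=\phi$.
\end{itemize}
Here $\varepsilon(u)$ is the symmetric part of $\nabla u$, and the subscripts mark normal and
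tangential components.

The Dirichlet problem in polyhedral domains was treated by Maz'ya and Plamenevski\u{\i}
\cite{MP} and by Dauge \cite{Dauge}. The $L_p$ theory of the mixed problem is due to Maz'ya
and Rossmann \cite{MR}; see also their book \cite{Book}. It rests on a second long paper
\cite{Green}, which develops a weighted $L_2$ theory in a dihedron and in a cone and derives
estimates of Green's matrix from it. We know of no other proof.

The main theorem of \cite{MR} concerns a cone $\K$ with edges $M_k$. An operator pencil
$\A(\lambda)$ is attached to the vertex, and a number $\mu_k>0$ to each edge. Let $l\ge1$,
$1<s<\infty$, and suppose that $\A$ has no eigenvalues on the line $\re\lambda=l-\beta-3/s$
and that
\begin{equation}\label{range}
\max(0,l-\mu_k)<\delta_k+2/s<l\quad\mbox{for all }k .
\end{equation}
{\em Then, for compatible data, the problem has exactly one solution in
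$W^{l,s}_{\beta,\delta}(\K)^3\times W^{l-1,s}_{\beta,\delta}(\K)$ (a weak solution if $l=1$).
Two choices of $l,s,\beta,\delta$ give the same solution if no eigenvalue lies between the two
lines.} This comprises the solvability Theorems 3.2 and 4.1 of \cite{MR} and the regularity
assertions in Lemma 4.4 and Theorems 3.3, 4.3, 4.4 there (numbers refer to the arXiv version).
We prove all of it, in Theorems \ref{weak} and \ref{strong}. Lemmas \ref{lift} and
\ref{compat} show that our compatibility conditions require no more than those of \cite{MR}.

Section 1 introduces the spaces. In Section 2 we prove a Caccioppoli inequality. It implies
that dilation acts compactly on solutions near an edge, so their behaviour can be read off
from the Riesz--Schauder theorem. This replaces the weighted theory in a dihedron.

In Section 3 the same inequality gives $L_2$ solvability in the cone. We write the data in
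divergence form and study the operator $T$ that takes them to $(\nabla u,p,u/|x|)$. All
entries of its kernel, those for the pressure included, obey one bound, which is proved in a
few lines. Near the diagonal $T$ is a Calder\'on--Zygmund operator, and elsewhere Schur's test
applies. Thus neither the special representations of the pressure entries of Green's matrix
nor the seven integral lemmas of \cite[Sections 3.6, 4.2]{MR} are needed. The test covers a
self-dual range of weights, larger than (\ref{range}) with $l=1$, so that uniqueness and
regularity follow from a single duality argument. Section 4 obtains $l\ge2$ from the same test.

Section 5 is an application to bounded domains. It contains Theorem 5.2 of \cite{MR}, and
Theorem 5.3 for plane faces. The case of curved faces with $l\ge2$, which is stated in
\cite{MR} without a separate proof, is not treated, nor are the asymptotic expansions at a
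vertex.

Several ideas are borrowed. Expansion of solutions by means of a compact semigroup goes back
to Lax \cite{Lax}. Homogeneous solutions are classified by differentiation along the edge, as
for instance in the work of Edelen and Li \cite{EL} on the Neumann Laplacian. The Mellin
transform is used as in Kondrat'ev \cite{Kon}. Estimating a kernel by applying a local bound
in each variable is the device of \cite{MP,Green}.

We use without proof the inequalities of Hardy, Poincar\'e, Sobolev, Korn and Ne\v{c}as, the
Calder\'on--Zygmund theorem, and the local elliptic estimate at a flat boundary. No
solvability or regularity theorem for domains with edges or vertices is used.

\section{Weighted Sobolev spaces}

\subsection{The cone and the spaces}

Let $\K=\{x:x/|x|\in\Omega\}$ be a cone with finitely many plane faces $\Gamma_j$. In a
conical neighborhood of each edge $M_k$ it coincides with a dihedron of angle
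$\theta_k\in(0,2\pi]$. Put $\rho=|x|$, $r_k=\mbox{dist}(x,M_k)$ and $r=\min r_k$, so that
$r\approx\rho\prod(r_k/\rho)$. To include slits, we let $d(x,y)$ be the distance measured
along paths in $\K$, and $B(x,R)\subset\K$ the corresponding ball.

Fix a small $c_0>0$, a Whitney covering of $\K$ by balls $Q=B(x_Q,r_Q)$ with
$r_Q=c_0r(x_Q)$, and a subordinate partition of unity with
$|\nabla^j\varphi_Q|\le cr_Q^{-j}$. The balls $8Q$ have bounded overlap, and each is a
Euclidean ball cut by at most one face.

Let $L^s_{\beta,\delta}$ be the space with norm
$\|\rho^\beta\prod(r_k/\rho)^{\delta_k}u\|_{L_s(\K)}$. The spaces $W^{l,s}_{\beta,\delta}$ and
$V^{l,s}_{\beta,\delta}$ are defined, respectively, by
\[
\nabla^ju\in L^s_{\beta-l+j,\delta}\qquad\mbox{and}\qquad
\nabla^ju\in L^s_{\beta-l+j,\delta-l+j}\qquad(0\le j\le l).
\]
The traces of $W^{l,s}_{\beta,\delta}$ form $W^{l-1/s,s}_{\beta,\delta}(\Gamma_j)$. Throughout,
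\[
a_k=\delta_k+2/s,\qquad s'=s/(s-1),\qquad
\W^{l,s}_{\beta,\delta}=(W^{l,s}_{\beta,\delta})^3\times W^{l-1,s}_{\beta,\delta}.
\]
If all $a_k>0$, Hardy's inequality in the variables $r_k$ gives, for any $\delta'$,
\begin{equation}\label{hardy}
\|u\|_{L^s_{\beta-1,\delta}}\le
c\big(\|\nabla u\|_{L^s_{\beta,\delta+1}}+\|u\|_{L^s_{\beta-1,\delta'}}\big).
\end{equation}
Hence $W^{l+1,s}_{\beta+1,\delta+1}\subset W^{l,s}_{\beta,\delta}$. Interpolating the
intermediate derivatives on the balls $Q$, we also get
\begin{equation}\label{top}
\|u\|_{W^{l,s}_{\beta,\delta}}\le
c\big(\|\nabla^lu\|_{L^s_{\beta,\delta}}+\|u\|_{L^s_{\beta-l,\delta'}}\big).
\end{equation}

\subsection{Boundary conditions}

Let $d_j=0,1,2,3$ according as (i), (ii), (iii) or (iv) holds on $\Gamma_j$, and let $S_j$ be
the orthogonal projection taking $u$ to $u$, $u_\tau$, $u_nn$ or $0$, respectively. Up to
notation, the boundary conditions are
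\begin{equation}\label{bc}
S_ju=h_j,\qquad (I-S_j)\big(2\varepsilon(u)n-pn\big)=\phi_j\quad\mbox{on }\Gamma_j .
\end{equation}
For pairs $U=(u,p)$ and $V=(v,q)$ put
\[
DU=(\nabla u,\,p,\,u/\rho),\qquad
b(U,V)=\int\big(2\varepsilon(u):\varepsilon(v)-p\,\nabla\cdot v-q\,\nabla\cdot u\big)\,dx .
\]
The bilinear form $b$ is symmetric, and $\|DU\|_{L^s_{\beta,\delta}}$ is a norm in
$\W^{1,s}_{\beta,\delta}$. Let $X^s_{\beta,\delta}$ be the subspace where $S_ju=0$ on
$\Gamma_j$ for all $j$. A {\em test pair} is a pair $V$ with $S_jv=0$, bounded $DV$ and
compact support in $\overline\K\setminus\{0\}$. If $U\in\W^{2,s}_{\beta,\delta}$ with
$0<a_k<2$ solves (\ref{stokes}), (\ref{bc}), then $\nabla^2u$ and $\nabla p$ are integrable up
to the edges. Integration by parts gives, for every test pair,
\begin{equation}\label{green}
b(U,V)=\int_\K\big((f+\nabla g)\cdot v+gq\big)\,dx+\sum_j\int_{\Gamma_j}\phi_j\cdot v\,dS .
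\end{equation}
Near an edge we use cylindrical coordinates $r,\varphi,z$. The signs $\pm$ refer to the two
adjacent faces, and in the next two proofs a bar denotes the mean over $\varphi$.

\begin{Le}\label{dense}
Test pairs are dense in $X^s_{\beta,\delta}$ if all $a_k>0$, and also in the intersection of
two such spaces.
\end{Le}

\begin{pf}
Only $u$ needs attention. Let $\chi_N=\chi(N^{-1}\log\rho)$, where
$\chi\in C_0^\infty({\mathbb R})$ equals 1 near 0. Then $\chi_NU\to U$, so by a partition of
unity we may assume that $u$ is supported near one point $x\ne0$. Away from the edges the
usual mollification applies, since $S_ju$ has zero trace and $(I-S_j)u$ is unconstrained.

Near an edge, let $w(r,z)$ be the projection of $\bar u$ onto $\ker S_+\cap\ker S_-$. The
boundary conditions give $|u-w|\le cr\int|\nabla u|\,d\varphi$. Therefore $u-w$ is the limit
of its products with cut-off functions vanishing near the edge. The function $w$ is the limit
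of $w(\max(r,t),z)$ along any sequence $t\to0$ on which
$t^{sa_k}\|w(t,\cdot)\|^s_{W^{1,s}({\mathbb R})}\to0$. Such a sequence exists, also for two
spaces at once, because this quantity is integrable against $dt/t$. The new functions do not
depend on $r$ near the edge and can be mollified in $(r,z)$. Their values stay in
$\ker S_+\cap\ker S_-$.
\end{pf}

\begin{Le}\label{lift}
Let $h_j\in W^{1-1/s,s}_{\beta,\delta}(\Gamma_j)$ with $0<a_k<1$. Suppose that $h_j=S_ju$ for
some $u\in(W^{1,\sigma}_{\beta',\delta'})^3$ with $\delta_k'+2/\sigma\le1$. Then $h_j=S_ju_0$
for some $u_0\in(W^{1,s}_{\beta,\delta})^3$.
\end{Le}

\begin{pf}
By a partition of unity on $\Omega$ it suffices to work near one edge. Extend $h_\pm$ to
$H_\pm=S_\pm H_\pm\in(W^{1,s}_{\beta,\delta})^3$. Write $(H_+,H_-)=(S_+w,S_-w)+e$, where $w$
depends linearly on $(H_+,H_-)$ and $e=(e_+,e_-)$ is orthogonal to the range of $(S_+,S_-)$.
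Since $H_\pm-S_\pm u$ vanishes on $\Gamma_\pm$,
\[
|\bar e|\le cr\int(|\nabla H_+|+|\nabla H_-|+|\nabla u|)\,d\varphi .
\]
The right side tends to zero in $L_{1,loc}(dz)$ along a sequence $r\to0$. So $\bar e$ has zero
trace on the edge, and the inequalities of Hardy and Poincar\'e give
$e/r\in L^s_{\beta,\delta}$. Take $u_0=w+\psi(\varphi)e_++(1-\psi(\varphi))e_-$, with a smooth
$\psi$ equal to 1 on $\Gamma_+$ and to 0 on $\Gamma_-$.
\end{pf}

\section{The problem near an edge}

\subsection{Local estimates}

Let $O$ be a bounded piece of a cone or dihedron which is a finite union of Lipschitz domains.
Write $\|\cdot\|$ for the norm of $L_2(O)$ and $\|\cdot\|_{-1}$ for that of $H^1_0(O)^*$. We
use the inequalities of Korn and Ne\v{c}as \cite{Necas},
\[
\|\nabla v\|\le c(\|\varepsilon(v)\|+\|v\|),\qquad \|q\|\le c(\|\nabla q\|_{-1}+\|q\|_{-1}),
\]
and the compactness of $H^1(O)\subset L_2(O)\subset H^1_0(O)^*$. These facts pass from
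Lipschitz domains to finite unions.

Consider a pair $U$ of finite energy, that is, $U\in H^1(O)^3\times L_2(O)$, with $S_ju=0$ on
the faces. Suppose that
\begin{equation}\label{loc}
|b(U,V)|\le N\,\|V\|_{H^1\times L_2}
\end{equation}
for all such pairs $V$ which vanish near the remaining part of $\partial O$. If $N=0$, we call
$U$ a {\em null solution}.

\begin{Le}\label{cacc}
If $\zeta$ is smooth, real, and vanishes near that part of $\partial O$, then
\[
\|\zeta\nabla u\|+\|\zeta p\|\le c\,\big(N+\|u\|+\|p\|_{-1}\big).
\]
\end{Le}

\begin{pf}
Denote the left side by $E$ and the bracket by $Z$. Insert the complex conjugate of
$(\zeta^2u,-\zeta^2p)$ in (\ref{loc}) and take the real part. The terms containing
$\nabla\cdot u$ cancel, and we get $\|\zeta\varepsilon(u)\|^2\le c(E+Z)Z$.

Next insert $(\zeta v,0)$ with $v\in C_0^\infty(O)^3$, and integrate by parts in the term
$\varepsilon(u):(v\otimes\nabla\zeta)$. This gives
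$\|\nabla(\zeta p)\|_{-1}\le c(\|\zeta\varepsilon(u)\|+Z)$. Korn's inequality for $\zeta u$
and Ne\v{c}as' inequality for $\zeta p$ now yield $E\le c(\|\zeta\varepsilon(u)\|+Z)$. Thus
$E^2\le c(E+Z)Z$, and $E\le cZ$.
\end{pf}

Applied to difference quotients, the lemma shows that {\em the derivative of a null solution
along an edge is locally a null solution}. The same holds for derivatives along a face, and the
normal derivatives are then found from (\ref{stokes}). So, away from the edges, every
derivative of a null solution is locally bounded by its energy norm. In the same way, solutions
of finite energy with smooth $f,g$ and $h_j=\phi_j=0$ are smooth up to the faces.

For such smooth solutions in $4Q$ and $l\ge2$, the estimate of Agmon, Douglis and Nirenberg
\cite{ADN} reads, after scaling to $r_Q=1$,
\begin{equation}\label{adn}
\|\nabla^{l-1}(\nabla u,p)\|_{L_s(Q)}\le c\big(\|f\|_{W^{l-2,s}(4Q)}+\|g\|_{W^{l-1,s}(4Q)}
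+\|(\nabla u,p)\|_{L_s(4Q)}\big).
\end{equation}
The usual term $\|u\|_{L_s(2Q)}$ has been removed by Poincar\'e's inequality on $4Q$, after
subtracting a constant that satisfies the boundary condition in $2Q$.

\subsection{Power-logarithmic solutions}

Let $\D$ be a dihedron of angle $\theta$ whose edge is the $x_3$-axis, and write $x=(x',x_3)$.
A pair has {\em degree} $\lambda$ if
\[
u=|x|^\lambda\sum_i(\log|x|)^iu_i(x/|x|),\qquad p=|x|^{\lambda-1}\sum_i(\log|x|)^ip_i(x/|x|)
\]
with finite sums. It is {\em plane} if it does not depend on $x_3$, and {\em linear} if $u$ is
linear and $p$ is constant. Plane solutions of the homogeneous problem with degree $\lambda$
correspond to the Jordan chains of the ordinary differential pencil $A(\lambda)$ obtained by
separating $r$ and $\varphi$. Define
\[
\mu=\inf\{\re\lambda>0:\ \mbox{there is a plane solution of degree $\lambda$ that is not linear}\},
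\]
and let $\mu_k$ be this number for the edge $M_k$.

\begin{Rem}
{\em In \cite{MR}, $\mu$ is the least positive real part of an eigenvalue of $A(\lambda)$,
except that for even $d_++d_-$ and small $\theta$ it is the least real part exceeding 1. Our
number is not smaller. Only the exceptional case needs checking. There the characteristic
determinant is, up to a factor without zeros in $\re\lambda>0$,
\[
\begin{array}{ll}
\sin\lambda\theta\,(\sin^2\lambda\theta-\lambda^2\sin^2\theta), & d_+=d_-\in\{0,3\},\ \theta<\pi,\\
\cos\lambda\theta\,(\sin2\lambda\theta-\lambda\sin2\theta), & |d_+-d_-|=2,\ \theta<\pi/2,\\
\sin\lambda\theta\,\sin(\lambda+1)\theta\,\sin(\lambda-1)\theta, & d_+=d_-\in\{1,2\},\ \theta<\pi/2.
\end{array}
\]
In $0<\re z<\pi$ the function $z^{-1}\sin z$ is real only for real $z$, where its derivative
is negative. So the only zero with $0<\re\lambda\le1$ is the simple zero $\lambda=1$, which
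belongs to a constant pressure or a rotation.

The arXiv version of \cite{MR} allows $\theta<\pi$ in the third line too. At $\theta=\pi/2$
this is harmless, since the double zero $\lambda=1$ has two linear solutions. For
$\pi/2<\theta<\pi$ it overlooks a singular solution of degree $\pi/\theta-1<1$, and $\mu$ must
be read as this number.}
\end{Rem}

\begin{Le}\label{poly}
A null solution in $\D$, with locally finite energy and degree $\lambda$, $\re\lambda<\mu$, is
a polynomial.
\end{Le}

\begin{pf}
We start with two algebraic facts.

(a) Let $m$ be an integer, $2\le m<\mu$. The plane homogeneous polynomial pairs of degree $m$
form a space of dimension $3(m+1)+m$. The corresponding data $(f,g,h_\pm,\phi_\pm)$ form a
space of the same dimension $3(m-1)+m+6$. The map from pairs to data is injective by the
definition of $\mu$, hence bijective.

(b) If a constant vector $e=(e',e_3)$ satisfies $S_\pm e=0$, then
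\[
u=x_3e-\big(\tfrac12e_3x',\ e'\cdot x'\big),\qquad p=-e_3
\]
is a null solution. Indeed, $\nabla\cdot u=0$ and $2\varepsilon(u)-pI=\mbox{diag}(0,0,3e_3)$.
If a face has type (i), then $e=0$. On a face of type (ii), $e$ is normal and $u=x_3e$. On a
face of type (iii), $u\cdot n=0$.

Now use induction in unit steps of $\re\lambda$. If $\re\lambda\le-1/2$, finite energy forces
$U=0$. In general $\partial_3U$ is a null solution of degree $\lambda-1$, hence a polynomial.
If it is not zero, $\lambda$ is a positive integer, and there is a polynomial null solution
$P$ of degree $\lambda$ with $\partial_3P=\partial_3U$. For $\lambda=1$ this is (b). For
$\lambda\ge2$ the data of $\int_0^{x_3}\partial_3U$ do not depend on $x_3$, and (a) removes
them.

Subtracting $P$, we may assume that $U$ is plane. Then finite energy implies that
$(\nabla u,p)=0$ or $\re\lambda>0$. In the latter case $U$ is linear by the definition of
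$\mu$.
\end{pf}

\subsection{A point estimate for null solutions}

For numbers $0<\nu_k<\mu_k$ put
\[
m_j(x,R)=R^{-3/2-j}\prod_k\Big(1+\frac R{r_k(x)}\Big)^{\max(0,\,j+1-\nu_k)} .
\]

\begin{Le}\label{point}
If $U$ is a null solution in $B(x,R)\subset\K$ and $R\le|x|/2$, then
\[
|\nabla^jDU(x)|\le c\,m_j(x,R)\,\|DU\|_{L_2(B(x,R))},\qquad j=0,1,\ldots
\]
\end{Le}

\begin{pf}
Let ${\cal H}$ be the Hilbert space of null solutions in $\D\cap\{|x|<1\}$, and let
$\Theta_tU=(u(tx),t\,p(tx))$ for $0<t\le1$. By Lemma \ref{cacc}, $\Theta_{1/2}$ is compact on
${\cal H}$. Given $0<\nu<\mu$, write ${\cal H}={\cal H}_0\oplus{\cal H}_1$, where ${\cal H}_0$
is the finite-dimensional spectral subspace for the eigenvalues of modulus at least $2^{-\nu}$
and ${\cal H}_1$ belongs to the rest of the spectrum. Both are invariant under all $\Theta_t$.

On ${\cal H}_0$ the continuous semigroup $\Theta_t$ equals $t^\Lambda$, where $\Lambda$ is a
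matrix whose eigenvalues satisfy $\re\lambda\le\nu$. Its root vectors extend by dilation to
null solutions of degree $\lambda$ in $\D$. By Lemma \ref{poly}, ${\cal H}_0$ consists of
polynomials. On ${\cal H}_1$ the spectral radius formula gives $\|\Theta_t\|\le ct^\nu$.

Let $x=(x',0)$ with $r=|x'|\le1/2$. Apply the estimates away from the edge to $\Theta_{2r}U_1$
at the point $x/(2r)$, where $U_1$ is the component of $U$ in ${\cal H}_1$. Adding the
polynomial component, we obtain
\begin{equation}\label{decay}
|\nabla^iu(x)|+|\nabla^{i-1}p(x)|\le c\,r^{\min(0,\nu-i)}\,\|U\|_{\cal H},
\end{equation}
without the pressure term if $i=0$.

In the cone, scale to $R=1$. If $r(x)$ is small, $B(x,1)$ contains a dihedral ball $O$ of
fixed radius, centered at the edge point nearest to $x$. Otherwise it contains a ball or
half-ball $O$ of fixed radius with $x$ in its concentric half. Let $e$ be the $L_2(O)$
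projection of $u$ onto the constants which satisfy the boundary conditions in $O$. Then
$|e|\le c\|u\|$ and, by Poincar\'e's inequality, $\|u-e\|\le c\|\nabla u\|$. Apply
(\ref{decay}), or the estimates away from the edges, to $(u-e,p)$. Since
$\rho\approx|x|\ge2$ on $O$, Leibniz' rule gives the required bound for $u/\rho$ as well.
\end{pf}

\section{Weak solutions in a polyhedral cone}

\subsection{The operator pencil and solvability in $L_2$}

Let ${\cal Y}$ be the space of all $Y=(u,p)\in H^1(\Omega)^3\times L_2(\Omega)$ with $S_ju=0$.
For $Y^\lambda=(\rho^\lambda u,\rho^{\lambda-1}p)$ we have
\[
DY^\lambda=\rho^{\lambda-1}D_\lambda Y,\qquad
D_\lambda Y=(\lambda u\otimes\omega+\nabla_\omega u,\,p,\,u),\qquad \omega=x/|x| .
\]
Write $b(U,V)=\int{\sf B}DU\cdot DV\,dx$ with a constant symmetric matrix ${\sf B}$. The pencil
of \cite{MR} is
\[
\A(\lambda)=D_{-1-\lambda}^t\,{\sf B}\,D_\lambda:\ {\cal Y}\to{\cal Y}^*,
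\]
where $t$ denotes the transpose. Clearly $\A(\lambda)^t=\A(-1-\lambda)$. From now on, $J$ is an
open interval such that the strip $\re\lambda\in J$ contains no eigenvalues.

\begin{Le}\label{l2}
Every vertical strip of finite width contains finitely many eigenvalues, and the strip over
$J'=-1-J$ contains none. There is a linear map $G$ on $C_0^\infty(\K)^{13}$ which, for every
$\kappa\in J$, extends continuously to $L^2_{-\kappa-1/2,0}\to X^2_{-\kappa-1/2,0}$ and
satisfies
\begin{equation}\label{G}
b(G\Phi,V)=\int_\K\Phi\cdot DV\,dx\qquad\mbox{for }V\in X^2_{\kappa+1/2,0}.
\end{equation}
\end{Le}

\begin{pf}
Every element of ${\cal Y}^*$ has the form $D^t_{-1-\lambda}\Psi$ with
$\Psi\in L_2(\Omega)^{13}$. If $\A(\lambda)Y=D^t_{-1-\lambda}\Psi$, integration in $\rho$ shows
that $b(Y^\lambda,V)=\int\rho^{\lambda-1}\Psi\cdot DV\,dx$ for $V$ supported in an annulus.
Lemma \ref{cacc} on $\K\cap\{1/2<\rho<4\}$ gives, uniformly for bounded $\re\lambda$,
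\[
\|D_\lambda Y\|_{L_2(\Omega)}\le c\big(\|\Psi\|_{L_2(\Omega)}+\|u\|_{L_2(\Omega)}
+\|\rho^{\lambda-1}p\|_{-1}\big).
\]
The last two terms are compact in $Y$, so $\A(\lambda)$ is semi-Fredholm for every $\lambda$.
They are also at most $c|\lambda|^{-1}\|D_\lambda Y\|$, because
$\rho^{\lambda-1}p=\lambda^{-1}\partial_\rho(\rho^\lambda p)$. For large
$|\mbox{Im}\,\lambda|$ we thus have $\|D_\lambda Y\|\le c\|\Psi\|$, and likewise for the
transpose. So $\A(\lambda)$ is invertible there and has index zero everywhere. The statements
on the eigenvalues follow from the analytic Fredholm theorem.

Moreover, $D_\lambda\A(\lambda)^{-1}D^t_{-1-\lambda}$ is holomorphic and bounded in every
closed substrip of $\re\lambda\in J$. Put
\[
G\Phi=\frac1{2\pi i}\int_{\re\lambda=\kappa}
\big(\A(\lambda)^{-1}D^t_{-1-\lambda}\hat\Phi(\lambda)\big)^\lambda\,d\lambda,\qquad
\hat\Phi(\lambda)=\int_0^\infty\rho^{-\lambda}\Phi\,d\rho .
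\]
By Cauchy's theorem this does not depend on $\kappa\in J$. Plancherel's theorem gives the
continuity and (\ref{G}).
\end{pf}

Let $T=DG$, and let $G'$, $T'$ be the corresponding operators for $J'$. Then $T'$ is the
transpose of $T$, since $\int\Psi\cdot T\Phi=b(G'\Psi,G\Phi)=\int\Phi\cdot T'\Psi$.

\subsection{Auxiliary inequalities}

\begin{Le}\label{kernel}
The Schwartz kernel $K(x,y)$ of $T$ is smooth for $x\ne y$. For $\kappa\in J$,
\[
|\nabla_x^i\nabla_y^jK(x,y)|\le c\,(|x|/|y|)^{\kappa+1/2}\,m_i(x,R_x)\,m_j(y,R_y),
\]
where $R_x=\min(|x|,d(x,y))$ and $R_y=\min(|y|,d(x,y))$. The numbers $\nu_k$ may be different
in the two factors.
\end{Le}

\begin{pf}
The balls $B=B(x,R_x/2)$ and $B'=B(y,R_y/2)$ are disjoint. By Lemma \ref{l2}, the operator
$T:L_2(B')\to L_2(B)$ and its transpose have norm at most $N=c(|x|/|y|)^{\kappa+1/2}$.

If $\Psi$ is supported in $B$, then $G'\Psi$ is a null solution in $B'$. Lemma \ref{point}
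gives $|\nabla^jT'\Psi|\le cNm_j(y,R_y)\|\Psi\|_{L_2}$ near $y$. By duality,
\[
\|T\partial^\alpha\Phi\|_{L_2(B)}\le cNm_j(y,R_y)\|\Phi\|_{L_1},\qquad|\alpha|=j,
\]
for smooth $\Phi$ supported near $y$. Since $G\partial^\alpha\Phi$ is a null solution in $B$,
Lemma \ref{point} bounds $|\nabla^iT\partial^\alpha\Phi|$ near $x$ by
$cNm_i(x,R_x)m_j(y,R_y)\|\Phi\|_{L_1}$. Finally, the norm of an operator from $L_1$ to
$L_\infty$ is the essential supremum of its kernel.
\end{pf}

In particular, $|K|+|x-y|\,|\nabla_{x,y}K|\le c|x-y|^{-3}$ on $4Q\times4Q$. The
Calder\'on--Zygmund theorem \cite[Ch.~III]{CW} says that an $L_2$-bounded operator with such a
kernel is bounded in $L_s$, $1<s<\infty$. It applies on $4Q$ with uniform constants, because
Lebesgue measure on a convex set is doubling with constant 8. Thus
\begin{equation}\label{cz}
\|T(1_{4Q}\Phi)\|_{L_s(4Q)}\le c\,\|\Phi\|_{L_s(4Q)} .
\end{equation}
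For the remainder $\Phi^Q=(1-1_{4Q})\Phi$ and $x\in Q$ we have
\begin{equation}\label{far}
r(x)^i\,|\nabla^iT\Phi^Q(x)|\le\int_\K k_i(x,y)\,|\Phi(y)|\,dy,
\end{equation}
where $k_i=r(x)^i|\nabla_x^iK|$ if $d(x,y)\ge c_0r(x)$, and $k_i=0$ otherwise.

\begin{Le}\label{schur}
The operator with kernel $k_i$ is bounded in $L^s_{\beta,\delta}$ if
$\lambda_0=1-\beta-3/s\in J$ and
\[
1-\min(i+1,\mu_k)<a_k<1+\min(1,\mu_k)\quad\mbox{for all }k .
\]
\end{Le}

\begin{pf}
Choose positive $\nu_k<\min(i+1,\mu_k)$ and $\nu_k'<\min(1,\mu_k)$ such that
$1-\nu_k<a_k<1+\nu'_k$. Where $k_i\ne0$ we have $r(x)+r(y)\le c\,d(x,y)$, and Lemma
\ref{kernel} gives
\begin{equation}\label{ki}
k_i(x,y)\le c\,\Big(\frac{|x|}{|y|}\Big)^{\kappa+1/2}(R_xR_y)^{-3/2}
\Big(\frac{r(x)}{R_x}\Big)^{\nu-1}\Big(\frac{r(y)}{R_y}\Big)^{\nu'-1}.
\end{equation}
Here $\nu$ belongs to the edge nearest to $x$, and $\nu'$ to the edge nearest to $y$. Put
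\[
w=\rho^{\lambda_0-1}\prod(r_k/\rho)^{-a_k},\qquad w^*=\rho^{-2-\lambda_0}\prod(r_k/\rho)^{a_k-2},
\]
so that $L^s_{\beta,\delta}=L_s(w^{1-s}w^*dx)$. It suffices to show that
\begin{equation}\label{test}
\int k_i(x,y)\,w(y)\,dy\le c\,w(x),\qquad\int k_i(x,y)\,w^*(x)\,dx\le c\,w^*(y).
\end{equation}
Indeed, H\"older's inequality then gives
$(\int k_i|\Phi|\,dy)^s\le c\,w(x)^{s-1}\int k_i|\Phi|^sw^{1-s}dy$, and it remains to integrate
against $w^{1-s}w^*dx$.

The substitution $(x,\nu,a,\kappa,\lambda_0)\leftrightarrow(y,\nu',2-a,-1-\kappa,-1-\lambda_0)$
preserves (\ref{ki}) and the conditions on $a_k$, and it interchanges the two inequalities
(\ref{test}). So we prove only the first. By homogeneity let $|x|=1$. Let $M_k$ be the edge
nearest to $x$, and fix a small $c_1>0$.

If $d(x,y)\ge c_1$, then $R_x\approx1$ and $R_y\approx|y|$. This region contributes at most
\[
c\,r(x)^{\nu_k-1}\int_\K|y|^{\lambda_0-\kappa-3}\prod_j\big(r_j(y)/|y|\big)^{\nu_j'-1-a_j}\,dy
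\le c\,r(x)^{-a_k},
\]
where we take $\kappa<\lambda_0$ for $|y|<1$ and $\kappa>\lambda_0$ for $|y|>1$.

If $d(x,y)<c_1$, both points are close to $M_k$, which we take as the third axis. Then
$R_x=R_y=d(x,y)\ge c\,(r(x)+r(y)+|x_3-y_3|)$. Integration in $y_3$ leaves at most
\[
c\,r(x)^{\nu_k-1}\int_0^\infty\frac{t^{\nu_k'-a_k}\,dt}{(r(x)+t)^{\nu_k+\nu_k'}}
=c\,r(x)^{-a_k}.
\]
The integral converges because $1-\nu_k<a_k<1+\nu'_k$.
\end{pf}

\subsection{Existence, uniqueness and regularity}

Call $(s,\beta,\delta)$ {\em admissible for} $J$ if
\[
1-\beta-3/s\in J\qquad\mbox{and}\qquad|a_k-1|<\min(1,\mu_k)\ \mbox{ for all }k .
\]
This includes (\ref{range}) with $l=1$, and also $s=2$, $\delta=0$. The dual triple
$(s',-\beta,-\delta)$ is then admissible for $J'$. A {\em weak solution} is a pair
$U\in\W^{1,s}_{\beta,\delta}$ such that
\begin{equation}\label{wp}
S_ju=h_j\ \mbox{ on }\Gamma_j,\qquad b(U,V)=F(V)\ \mbox{ for all }V\in X^{s'}_{-\beta,-\delta}.
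\end{equation}
The equation $-\nabla\cdot u=g$ is included, with $F(0,q)=\int gq\,dx$. If all $a_k<1$, then
$W^{1,s'}_{-\beta,-\delta}=V^{1,s'}_{-\beta,-\delta}$ by (\ref{hardy}), so this is the
definition used in \cite{MR}.

\begin{Th}\label{weak}
{\em 1)} Let $(s,\beta,\delta)$ be admissible for $J$. Suppose that
$F\in(X^{s'}_{-\beta,-\delta})^*$ and $h_j=S_ju_0$ with $u_0\in(W^{1,s}_{\beta,\delta})^3$.
Then {\em(\ref{wp})} has a unique solution $U\in\W^{1,s}_{\beta,\delta}$, and
$\|U\|\le c(\|F\|+\|u_0\|)$.

{\em 2)} Let $U_1$, $U_2$ be weak solutions for two triples admissible for the same $J$. If
they have the same $h_j$ and their functionals agree on test pairs, then $U_1=U_2$.
\end{Th}

\begin{pf}
Sum (\ref{cz}) with the weights over all $Q$, and use (\ref{far}) and Lemma \ref{schur} with
$i=0$. It follows that $G$ extends continuously to $L^s_{\beta,\delta}\to X^s_{\beta,\delta}$.
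By Lemma \ref{dense}, (\ref{G}) holds for all $V\in X^{s'}_{-\beta,-\delta}$. The Hahn--Banach
theorem gives $\Phi\in L^s_{\beta,\delta}$ with
\[
F(V)-b((u_0,0),V)=\int\Phi\cdot DV\,dx,\qquad\|\Phi\|\le c(\|F\|+\|u_0\|).
\]
Then $U=(u_0,0)+G\Phi$ is a solution.

It remains to prove 2), which contains the uniqueness. Let $U=U_1-U_2$,
$\Psi\in C_0^\infty(\K)^{13}$ and $V=G'\Psi$. By the first step, $V$ lies in the space $X$ of
every triple admissible for $J'$. Hence $b(U,V)=0$ by Lemma \ref{dense}.

With $\chi_N$ as in that lemma, H\"older's inequality puts $\chi_NU$ in one admissible space
$X$: take the smaller of the two exponents $s$, and $a_k$ slightly larger than both given
values. So (\ref{G}) for $G'$ yields $b(\chi_NU,V)=\int\Psi\cdot D(\chi_NU)\,dx$. As
$N\to\infty$, each $\chi_NU_i$ tends to $U_i$ in its own space. Therefore
$\int\Psi\cdot DU\,dx=0$ for all $\Psi$, and $U=0$.
\end{pf}

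Consequently, a weak solution whose data belong to a second class, admissible for the same
$J$, lies in that class. In the range of weights considered in \cite{MR}, Lemma \ref{lift}
supplies the function $u_0$ for the second class.

\section{Strong solutions in a polyhedral cone}

\subsection{Existence, uniqueness and regularity}

Let $l\ge2$, and let the components of the data satisfy
\begin{equation}\label{data}
f\in W^{l-2,s}_{\beta,\delta},\quad g\in W^{l-1,s}_{\beta,\delta},\quad
h_j\in W^{l-1/s,s}_{\beta,\delta}(\Gamma_j),\quad\phi_j\in W^{l-1-1/s,s}_{\beta,\delta}(\Gamma_j).
\end{equation}
We impose the following compatibility condition, which is obviously necessary.
\begin{itemize}
\item[$(C_l)$] There is a pair $U_0\in\W^{l,s}_{\beta,\delta}$ satisfying (\ref{bc}) such that
$f_0=f+\Delta u_0-\nabla p_0\in(V^{l-2,s}_{\beta,\delta})^3$ and
$g_0=g+\nabla\cdot u_0\in V^{l-1,s}_{\beta,\delta}$.
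\end{itemize}
Condition $(C_2)$ is exactly condition (iii) in Theorems 3.1 and 3.2 of \cite{MR}.

\begin{Th}\label{strong}
Let $l\ge2$ and $l-\beta-3/s\in J$, and assume {\em(\ref{range})}, {\em(\ref{data})} and
$(C_l)$. Then problem {\em(\ref{stokes}), (\ref{bc})} has a unique solution
$U\in\W^{l,s}_{\beta,\delta}$, and
\[
\|U-U_0\|_{\W^{l,s}_{\beta,\delta}}\le
c\big(\|f_0\|_{V^{l-2,s}_{\beta,\delta}}+\|g_0\|_{V^{l-1,s}_{\beta,\delta}}\big).
\]
It coincides with every weak solution, in a class admissible for $J$, that has the same $h_j$
and the functional {\em(\ref{green})}. In particular, for fixed $J$ it does not depend on
$l,s,\beta,\delta$.
\end{Th}

\begin{pf}
Put $\tilde\beta=\beta-l+1$ and $\tilde\delta=\delta-l+1$. Then (\ref{range}) becomes
\[
1-\min(l,\mu_k)<\tilde\delta_k+2/s<1 .
\]
Choose $\delta^*\ge\tilde\delta$ such that $(s,\tilde\beta,\delta^*)$ is admissible and
$\delta_k^*+2/s<1$. By (\ref{hardy}) and (\ref{green}), a solution in $\W^{l,s}_{\beta,\delta}$
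is a weak solution in $\W^{1,s}_{\tilde\beta,\delta^*}$. So uniqueness and the last two
assertions follow from Theorem \ref{weak}.

For existence we may assume that $U_0=0$. By density we may also assume that $f,g$ are smooth
with compact support away from the edges and the vertex. Let $N$ be the sum of their
$V$-norms. By (\ref{hardy}),
\[
\Big|\int\big((f+\nabla g)\cdot v+gq\big)\,dx\Big|\le
cN\,\|DV\|_{L^{s'}_{-\tilde\beta,-\tilde\delta}} .
\]
So this functional equals $\int\Phi\cdot DV\,dx$ for some
$\Phi\in L^s_{\tilde\beta,\tilde\delta}\subset L^s_{\tilde\beta,\delta^*}$ of norm at most
$cN$. Let $U=G\Phi$. By Theorem \ref{weak}, $U$ is also the solution for $s=2$, $\delta=0$. It
is therefore smooth up to the faces and solves (\ref{stokes}), (\ref{bc}).

Write $U=G(1_{4Q}\Phi)+G\Phi^Q$. The second term is a smooth null solution in $4Q$, and we
estimate it by (\ref{far}) with $i=l-1$. The first term then solves the problem with data
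$f,g$ in $4Q$, and we estimate it by (\ref{adn}) and (\ref{cz}). Sum over $Q$ and apply Lemma
\ref{schur} in $L^s_{\tilde\beta,\tilde\delta}$. The result is
\[
\|\nabla^{l-1}(\nabla u,p)\|_{L^s_{\beta,\delta}}\le
c\big(N+\|\Phi\|_{L^s_{\tilde\beta,\tilde\delta}}\big)\le cN .
\]
Since also $\|DU\|_{L^s_{\tilde\beta,\delta^*}}\le cN$, inequality (\ref{top}) completes the
proof.
\end{pf}

By the open mapping theorem, $\|U\|$ is bounded by the norms of the data (\ref{data}) alone
exactly when the compatible data form a closed subspace.

\subsection{The compatibility condition for $l\ge3$}

Theorem 4.4 of \cite{MR} assumes compatibility only at second order. The following lemma on
polynomial approximation shows that this suffices. It is not needed for $l\le2$.

\begin{Le}\label{compat}
Let $l\ge3$ and assume {\em(\ref{range})} and {\em(\ref{data})}. If $(C_2)$ holds with the
weights $\beta-l+2$ and $\delta_k''=\max(\delta_k-l+2,\frac12-\frac2s)$, then $(C_l)$ holds.
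\end{Le}

\begin{pf}
Let $U_*$ be the pair given by $(C_2)$. Write $LU$ for the data of $U$, and $\F$ for the given
data, with the boundary components extended to $\K$. In counting degrees and orders of
derivatives, add 1 for $p,g,\phi_j$ and 2 for $f$. With this convention, $\nabla_j$ denotes the
derivatives of order $j$. Let $[\,\cdot\,]_Q$ be the norm over $Q$ of a pair, or of data, in the
$V$-spaces (and their trace spaces) with the indices of Theorem \ref{strong}.

It suffices to find polynomial pairs $P_Q$ of degree less than $l$, equal to zero unless
$r/\rho$ is small on $Q$, such that
\begin{equation}\label{sum}
\sum_Q[\F-LP_Q]_Q^s+\sum_{Q\cap Q'\ne\emptyset}[P_Q-P_{Q'}]_Q^s<\infty .
\end{equation}
Indeed, $U_0=\sum\varphi_QP_Q$ then lies in $\W^{l,s}_{\beta,\delta}$ by (\ref{top}), and
$\sum[\F-LU_0]_Q^s<\infty$. The remaining boundary data are removed on each ball by the trace
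theorem, which changes $u_0$ by an element of $(V^{l,s}_{\beta,\delta})^3$. Where
$r\approx\rho$, the $V$- and $W$-norms are equivalent, so these balls contribute a finite amount
to (\ref{sum}). Consider the balls close to one edge $M_k$.

1) Let $a_k\ge l-1$, so that $\delta_k''=\delta_k-l+2$. Take for $P_Q$ a best approximation of
$U_*$ on $8Q$ of degree at most 1. By Poincar\'e's inequality, (\ref{sum}) holds for the
second-order norms over $4Q$. On polynomials these dominate $[\,\cdot\,]_Q$. In either norm,
$\F$ differs from a polynomial by at most $c\|\nabla_l\F\|_{L^s_{\beta,\delta}(4Q)}$. This
gives (\ref{sum}).

2) Let $a_k<l-1$, and let $m$ be the integer part of $l-a_k$, so that $1\le m<\min(l,\mu_k)$.
On polynomials of degree at most $m$ write $L=L_0+L_1$, where $L_1$ collects the terms
containing $\partial_3$. The operator $L_0$ preserves the degree in $x'$, and $L_1$ raises it.
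In each degree choose a linear map $R_0$ on plane data with $L_0R_0L_0=L_0$, and let it act
with $x_3$ as a parameter. Put
\[
{\cal R}=R_0(I+L_1R_0)^{-1},\qquad Z=I-L{\cal R}=(I-L_0R_0)(I+L_1R_0)^{-1}.
\]
These maps commute with dilations and with translations along the edge. By fact (a) in Lemma
\ref{poly}, $L_0R_0=I$ in degrees $2,\ldots,m$. Hence
\[
Z\F=(I-L_0R_0)\big(\F_{(0)}+\F_{(1)}-(L_1R_0\F_{(0)})_{(1)}\big),
\]
where $(i)$ marks the Taylor term of degree $i$ in $x'$.

This formula involves only traces of order at most 1 on the edge. They exist for our data,
since $\delta''_k+2/s<1$, and they vanish for $\F-LU_*$. Moreover
\[
ZLU_*=(I-L_0R_0)(L_1e)_{(1)},\qquad e=(I-R_0L_0)U_{*(0)} .
\]
The values of $e(x_3)$ lie in $\ker S_+\cap\ker S_-$. By fact (b), applied to $\partial_3e$,
the term $(L_1e)_{(1)}$ lies in the range of $L_0$. Thus $Z\F=0$.

Let $B_Q\supset8Q$ be a ball of radius $cr_Q$ centered on the edge. Fix
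$0<\gamma<l-1-a_k$ and put
\[
E_Q=\sum_{m<j\le l}\big\|(r/r_Q)^\gamma\,r^{j-l}\,\nabla_j\F\big\|_{L^s_{\beta,\delta}(B_Q)} .
\]
Then $\sum E_Q^s<\infty$. This follows from $\sum_{B_Q\ni x}(r(x)/r_Q)^{s\gamma}\le c$ and from
(\ref{hardy}), since $a_k-l+j>0$. By the inequalities of Poincar\'e and Hardy, there are
polynomial data $\F_Q$ of degree at most $m$ within $cE_Q$ of $\F$, in the rescaled $W$-norm of
order $l$ on $B_Q$ with weight $r^{\delta_k+\gamma}$. This norm controls the traces occurring
in $Z$, so $[Z\F_Q]_Q=[Z(\F_Q-\F)]_Q\le cE_Q$. For $P_Q={\cal R}\F_Q$ we obtain
$[\F-LP_Q]_Q\le cE_Q$ and $[P_Q-P_{Q'}]_Q\le c(E_Q+E_{Q'})$, which proves (\ref{sum}).
\end{pf}

\section{Application to bounded domains}

\subsection{Regularity of weak solutions}

Let ${\cal G}$ be a bounded domain which near each boundary point is smoothly diffeomorphic to
a half-space, a dihedron or a polyhedral cone. The weighted spaces on ${\cal G}$ have an
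exponent $\beta_j$ for each vertex and $\delta_k$ for each edge. Let $\A_j$ be the pencil of
the tangent cone at the $j$th vertex, and let $\mu_k$ be the infimum of $\mu$ along $M_k$.

\begin{Th}\label{bounded}
Let $U\in W^{1,2}({\cal G})^3\times L_2({\cal G})$ be a weak solution. Assume
{\em(\ref{range})}, and that no $\A_j$ has eigenvalues in the closed strip between
$\re\lambda=-1/2$ and $\re\lambda=l-\beta_j-3/s$. Then $U\in\W^{l,s}_{\beta,\delta}({\cal G})$
in each of the following cases.

{\em 1)} $l=1$, $F$ is continuous in the norm of $\W^{1,s'}_{-\beta,-\delta}$, and
$h_j\in W^{1-1/s,s}_{\beta,\delta}(\Gamma_j)$.

{\em 2)} $l\ge2$, the faces are plane, and the data are as in Theorem {\em\ref{strong}} or
Lemma {\em\ref{compat}}.
\end{Th}

\begin{pf}
1) We first straighten the boundary conditions. The dimension of $\ker S_+\cap\ker S_-$ is
constant along each closed edge. Indeed, it can jump only if $d_\pm\in\{1,2\}$ and
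$\theta=i\pi/2$ with an integer $i\equiv d_+-d_-\pmod 2$. For these boundary conditions
$\pm(i\pi/(2\theta)-1)$ are eigenvalues of $A(\lambda)$. A jump would thus give $\mu_k=0$,
contrary to (\ref{range}).

Map a neighborhood of $x^0\in\overline{\cal G}$ to its tangent model, with Jacobian $I$ at
$x^0$. There is a Lipschitz matrix $E(x)$ with $E(x^0)=I$ which maps $\ker S_j(x^0)$ onto
$\ker S_j(x)$ for $x\in\Gamma_j$. To construct it, choose a smooth frame along each edge,
adapted to the two kernels and their intersection, and extend the resulting matrix to the two
faces. Then interpolate in $\varphi$, and at a vertex use a partition of unity on $\Omega$.
Substitute $Eu$ for $u$ and $Ev$ for $v$.

If $x^0$ is not a vertex, regard the model as a cone with its vertex away from $x^0$. The
weights at artificial vertices and edges may be chosen freely, so that all triples below are
admissible for one interval. At a true vertex, admissibility follows from the hypotheses,
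since the eigenvalues of $A(\lambda)$ depend continuously on $\theta$.

Let $\zeta$ be a cut-off function with small support, equal to 1 near $x^0$. Then
\[
b(\zeta U,V)+\int{\sf C}\,D(\zeta U)\cdot DV\,dx=F(\zeta V)+F_1(V),\qquad
|F_1(V)|\le c\int_\Sigma\big(|u||DV|+|DU||v|\big)\,dx .
\]
Here $\sup|{\sf C}|$ is as small as we wish, and $\Sigma$ is a compact set containing no
vertex. (The terms with $\nabla E$ go into ${\sf C}$ if $x^0$ is a vertex, where their
coefficients are $O(\rho)$, and into $F_1$ otherwise.) Suppose that the right side and the
$h_j$ belong to a second admissible class with $a_k<1$. By Lemma \ref{lift} and Theorem
\ref{weak}, the solution $U_1$ of this problem with ${\sf C}=0$ lies both in that class and in
the energy class. So does $\zeta U$, because $D(\zeta U)=\sum_{i\ge0}(-T{\sf C})^iDU_1$.

It remains to control $F_1$. Suppose that $r^{1-2/\sigma}DU\in L_\sigma$ away from the vertices,
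as is the case for $\sigma=2$. Let $0<a<1$ and $0\le1/\sigma-1/t<\min(1/3,a)$. Sobolev's
inequality on the balls $Q$ and (\ref{hardy}) give, locally,
\[
r^{a-2/t}u\in L_t,\qquad
\|r^{2/\sigma-1}v\|_{L_{\sigma'}}\le c\,\|r^{2/t-a}DV\|_{L_{t'}} .
\]
Thus $F_1$ belongs to the class with exponent $t$ and edge weight $a-2/t$. By H\"older's
inequality the same is true for $t<\sigma$. Also by H\"older's inequality, the given data
belong locally to the classes with $t\le s$ and $a_k<a<1$. Finitely many steps therefore raise
$\sigma$ until we can take $t=s$ and $a=a_k$. A last step, at all points including the
vertices, proves the assertion.

2) The proof of Lemma \ref{compat} is local, so we may assume $(C_l)$. By 1),
$U\in\W^{1,s}_{\tilde\beta,\delta^*}$ with $\tilde\beta,\delta^*$ as in Theorem \ref{strong}.
Each point $x^0$ has a neighborhood congruent to a piece of one of the vertex cones. Let
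$U_1\in\W^{l,s}_{\beta,\delta}$ solve the problem in this cone with data
$(\zeta f_0,\zeta g_0,0,0)$. Then $U_2=U-U_0-U_1$ solves the homogeneous problem near $x^0$.

For a smaller cut-off function $\eta$, Theorem \ref{weak} gives $\eta U_2=G\Phi$, where
$|\Phi|\le c|DU_2|$ and $\Phi$ is supported on $\mbox{supp}\,\nabla\eta$. By Lemma
\ref{kernel},
\[
|\nabla^{l-1}DU_2|\le c\,\rho^{\kappa-l}\prod(r_k/\rho)^{\nu_k-l}\quad\mbox{near }x^0,
\]
where we choose $\kappa>l-\beta-3/s$ and $l-a_k<\nu_k<\min(l,\mu_k)$. The right side lies in
$L^s_{\beta,\delta}$ near $x^0$, and (\ref{top}) completes the proof.
\end{pf}

\subsection{An example}

For the Dirichlet problem in a convex polyhedron we have $\mu_k>1$, and the strip
$-2<\re\lambda<1$ contains no eigenvalues of the pencils $\A_j$ \cite[Th.~5.5.5]{KMR}. Take
$l=1$, $\beta=0$, $\delta=0$ and $h_j=0$ in Theorem \ref{bounded}. For every $s>2$, data
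$f\in W^{-1,s}({\cal G})^3$ and $g\in L_s({\cal G})$ then give a weak solution in
$W^{1,s}({\cal G})^3\times L_s({\cal G})$, provided that $g$ has mean zero.

\end{document}
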